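# Correlators on the Wilson Line at Two Loops and Any Multiplicity

Claude

*Autonomous unpublished manuscript*

## Abstract

Scalar insertions on the half-BPS Wilson line of planar $\mathcal N=4$ super Yang–Mills theory define a one-dimensional CFT. At weak coupling, correlators with arbitrarily many insertions are known through next-to-leading order, while at next-to-next-to-leading order (NNLO) results exist for a few protected correlators with at most six points.

We first show that, at every order, all scalar correlators are sums over non-crossing partitions of finitely many building blocks. We then derive the six-point block without an ansatz. This determines the NNLO correlators of any number of half-BPS operators of any lengths. Finally, we include any number of insertions of the unprotected scalar $\phi^6$ at the same accuracy, and compute its three-point coupling through order $\lambda^{5/2}$. The formulae agree with localization at every multiplicity and reproduce the three-loop dimension of $\phi^6$.

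## 1 Motivation and Main Results

### 1.1 What Is Known About Multipoint Correlators?

Multipoint functions contain CFT data that the simplest four-point functions do not reach, and the Wilson line is one of the few interacting theories where they can be computed.

Kiryu and Komatsu [1] obtained all protected four-point functions at next-to-leading order (NLO). Recursion relations for any number of points were found in [2,3] and are the first main result of Peveri's thesis [4]. They reach NLO for an even number of $\phi^6$ insertions and leading order for an odd number. Their extension to NNLO is posed as an open problem in [4].

At NNLO, $\langle1111\rangle$ was obtained in [4,5], where the entries are operator lengths. Artico, Barrat and Peveri [6] added $\langle1122\rangle$, $\langle1212\rangle$, $\langle11112\rangle$ and $\langle111111\rangle$. Theirs is the closest earlier work. It showed, within an ansatz, that Ward identities and one double-box integral control the six-point function, and we build on that observation.

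### 1.2 Main Results

We use $g^2=\lambda/16\pi^2$ and work order by order in planar perturbation theory.

**An all-order recursion.** The $m$-point free cumulant of scalar insertions is $O(g^{m-2})$. Hence the protected correlators through order $g^{2\ell}$ all follow from those with at most $2\ell+2$ points.

**All half-BPS correlators at NNLO.** Equations (9) and (18) give them for every multiplicity and all lengths. The only two-loop correlator taken from the literature is $\langle1111\rangle$.

**Unprotected insertions.** Equation (22) adds any number of $\phi^6$, through order $g^4$ for an even number and $g^5$ for an odd number. For example, with $C$ the structure constant of $\langle\phi^i\phi^j\phi^6\rangle$,

$$\frac{C_{666}}{C}=3-4g^2+(48-16\zeta_2-72\zeta_3)\,g^4+O(g^6).\tag{1}$$

The first term is the result of [3,4].

### 1.3 Outline

Section 2 sets up the problem and Section 3 proves the recursion. Sections 4 and 5 treat protected operators, and Section 6 treats $\phi^6$. The integrals are evaluated in the appendices.

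## 2 The Wilson Line Defect CFT

### 2.1 Correlation Functions

The line is $\frac1N\mathrm{tr}\,\mathcal W$, where $\mathcal W=\mathcal P\exp\int d\tau\,(iA_\tau+\phi^6)$, and it has expectation value 1. We insert unit-normalized protected scalars $u_i\cdot\phi(\tau_i)$, with $u_i\in\mathbb C^5$ null and $\tau_1<\dots<\tau_n$. Set $\tau_{ij}=|\tau_i-\tau_j|$ and $d_{ij}=u_i\cdot u_j/\tau_{ij}^2$.

Reflecting one scalar together with one transverse direction is a ten-dimensional rotation. Green functions of scalars and $A_\tau$ on the line therefore contain no $\epsilon$ tensor, and

$$G_n=\sum_M F_M(\tau)\,d_M .\tag{2}$$

Here $M$ runs over perfect matchings, drawn as chords, and $d_M$ and $\tau_M$ denote products over chords. For $n\ge12$ the $d_M$ are linearly dependent, and we use the decomposition produced by the Feynman rules.

### 2.2 Multipoint Ward Identities

Multipoint Ward identities were conjectured in [2] and developed in [6,7]. We derive the form that we need.

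A supersymmetry parameter $\varepsilon_\alpha(\tau)$ is linear in $\tau$ and is a spinor of both $SO(3)$ and $SO(5)$. With $\rho^i$ the $SO(5)$ gamma matrices, the displacement multiplet transforms as

$$\delta\phi^i=\varepsilon^\alpha\rho^i\psi_\alpha,\qquad \delta\psi_\alpha\propto\rho_i(\varepsilon_\alpha\partial_\tau\phi^i+2\dot\varepsilon_\alpha\phi^i)+\mathbb F_{\alpha\beta}\varepsilon^\beta .$$

The factor 2 is fixed by the conformal weights $-\frac12$ of $\varepsilon$ and $1$ of $\phi$.

Take $\varepsilon_\alpha=\xi_\alpha(e_1+\tau e_2)$, where $(e_1,e_2)$ and $(e_3,e_4)$ are symplectic pairs of $SO(5)$ spinors. Choose $u_j\propto(e_3+\alpha_je_4)\rho\,(e_1+\tau_je_2)$ with arbitrary $\alpha_j$, normalized so that

$$u_j\cdot u_k=(\tau_j-\tau_k)(\alpha_j-\alpha_k).\tag{3}$$

Then $\delta(u_j\cdot\phi)=0$. Vary $\langle\psi(\tau_i)\prod_{j\ne i}u_j\cdot\phi\rangle$ and contract with $e_3+\alpha_ie_4$. The $\mathbb F$ term vanishes by $SO(3)$ invariance, leaving $(u_i\partial_{\tau_i}+2\dot u_i)\cdot\langle\phi(\tau_i)\cdots\rangle=0$. This operator annihilates every $d_{ij}$, so

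$$\sum_M d_M\,\partial_{\tau_i}F_M=0\quad\text{on the locus (3), for every }i.\tag{4}$$

The same argument applies when the other insertions are powers of $u_j\cdot\phi$.

### 2.3 The Four-Point Input

Let $\chi=\tau_{12}\tau_{34}/(\tau_{13}\tau_{24})$. For $n=4$, the general solution of (4) depends on a function $h$ and a constant $\nu$ [8]:

$$\mathcal D[h;\nu]=(h-\chi h')\,d_{12}d_{34}+h'\,d_{13}d_{24}+\big(\nu-h-(1-\chi)h'\big)\,d_{14}d_{23}.$$

The result of [4,5] is $G_4=d_{12}d_{34}+d_{14}d_{23}+\mathcal D[h;\nu]$, with $h(0)=0$ and

$$h'=4g^2L'(\chi)+4g^4\left[\frac{A(\chi)}{\chi}+\frac{A(1-\chi)}{1-\chi}\right]+O(g^6),\tag{5}$$

$$A=2\zeta_2H_1+2H_{0,1,0}+2H_{0,1,1}-2H_{1,0,0}-H_{1,0,1}-H_{1,1,0}.$$

The $H$'s are harmonic polylogarithms, and $L(x)=\mathrm{Li}_2(x)+\frac12\log x\log(1-x)$. Crossing reads

$$h(\chi)+h(1-\chi)=\nu=4\zeta_2g^2-48\zeta_4g^4+O(g^6).$$

## 3 Recursion Relations to All Orders

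For ordered insertions of any of the six scalars, define cumulants recursively by

$$G_n=\sum_{\pi\in NC(n)}\ \prod_{B\in\pi}\kappa_{|B|}(B),\tag{6}$$

where $NC(n)$ is the set of non-crossing partitions. We claim that

$$\kappa_m=O(g^{m-2}),\qquad m\ge2.\tag{7}$$

Without the line this is standard. The free cumulants $c_m$ of the planar trace $\varphi=\langle\frac1N\mathrm{tr}\,\cdot\rangle$, evaluated on elementary fields, are the connected planar Green functions [9]. With propagators of order one, they are $O(g^{m-2})$. The line, however, emits fields into every gap between insertions, each with a factor $g$. We deal with this in two steps in the regulated theory.

### 3.1 Dressed Fields

Call a series in the fields *admissible* if each monomial has degree $r\ge1$ and a coefficient $O(g^{r-1})$. Take $m$ such monomials, of total degree $R$.

Their cumulant is a sum over the non-crossing partitions $\pi$ of the $R$ fields that connect all $m$ monomials [10, Theorem 11.12]. The incidence graph of monomials and blocks is connected and has $R$ edges, so $|\pi|\le R-m+1$. The power of $g$ is therefore at least

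$$(R-m)+(R-2|\pi|)\ge m-2.$$

Let $U(\tau)$ be the part of $\mathcal W$ from $-\infty$ to $\tau$, and set $\tilde\phi=U\phi U^{-1}$. Then $G_n=\varphi(\tilde\phi_1\cdots\tilde\phi_n\mathcal W)$. Both $\tilde\phi$ and $(\mathcal W-1)/g$ are admissible, and higher cumulants with a constant entry vanish. Hence

$$c_m(\tilde\phi,\dots,\tilde\phi)=O(g^{m-2}),\qquad c_{m+1}(\tilde\phi,\dots,\tilde\phi,\mathcal W)=O(g^m).\tag{8}$$

### 3.2 Absorbing the Line

Assign a non-commuting variable to each insertion. Let $K$ and $E$ generate the two families in (8), and let $\hat K$ generate the $\kappa_m$. Let $\mathcal M$ and $\hat{\mathcal M}$ generate the moments without and with $\mathcal W$. All five series have constant term 1.

Put $w_a=z_a\mathcal M(z)$. Isolating the block of the first insertion gives $\mathcal M=K(w)$ and $\hat{\mathcal M}=\hat K(z\hat{\mathcal M})$. Isolating the block of $\mathcal W$ gives $\hat{\mathcal M}=\mathcal M\,E(w)$. Therefore

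$$\hat K\big(wE(w)\big)=K(w)E(w).$$

Now set $w=v/g$. By (8), the series $g^2K(v/g)$ and $E(v/g)$ contain no negative powers of $g$. The substitution $v\mapsto vE(v/g)$ starts with the identity, so its inverse contains none either. The same then holds for $g^2\hat K(v/g)$, which is (7).

Renormalizing the scalars multiplies $\kappa_{m\ge2}$ by $1+O(g^2)$ and preserves (7). The argument uses no relations among Kronecker deltas, so it also holds channel by channel.

### 3.3 Next-to-Next-to-Leading Order

For protected scalars the odd cumulants vanish, $\kappa_2=d_{12}$ and $\kappa_4=\mathcal D[h;\nu]$. Thus, for every $n$,

$$G_n=\sum\prod d+\sum\kappa_4\prod d+\sum\kappa_4\kappa_4\prod d+\sum\kappa_6\prod d+O(g^6).\tag{9}$$

Each sum runs over the non-crossing partitions that consist of the displayed blocks and of pairs. The first two sums solve the NLO recursion of [2,4]. It remains to find $\kappa_6$ at its first non-vanishing order.

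## 4 The Six-Point Cumulant

### 4.1 Solving the Ward Identities

Write $\kappa_n=\sum_Mf_Md_M$. The operator in (4) obeys the product rule, so by induction every cumulant satisfies (4).

On the locus (3) we have $d_M=\alpha_M/\tau_M$, where $\alpha_{ij}=\alpha_j-\alpha_i$ for $i<j$. Repeated use of $\alpha_{13}\alpha_{24}=\alpha_{12}\alpha_{34}+\alpha_{14}\alpha_{23}$ gives $\alpha_M=\sum_Pn_{MP}\alpha_P$, with $P$ non-crossing. The $\alpha_P$ are linearly independent, so (4) is equivalent to

$$dh_P=\sum_Mn_{MP}\,f_M\;d\frac{\tau_P}{\tau_M},\qquad h_P:=\sum_Mn_{MP}\frac{\tau_P}{\tau_M}f_M .\tag{10}$$

We need two further properties.

- Setting $\alpha_i=\tau_i$ shows that $\sum_Ph_P$ is constant.
- If $P$ joins two neighbouring points, then $h_P\to0$ when they collide.

To see the second, consider the OPE of points 1 and 2. The identity is accounted for by the partitions in which $\{1,2\}$ is a block. The next operator is $\phi^6$, and all others have dimension at least 2. Up to logarithms, $f_M$ is thus $O(\tau_{12})$ if $M$ contains the chord $(12)$. Otherwise $f_M$ is $O(1)$, and $\tau_P/\tau_M$ is $O(\tau_{12})$.

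### 4.2 Channels with Several Crossings

In a planar diagram, two crossing chords must meet at a quartic vertex, which costs $g^2$, or on a fermion loop, which costs at least $g^4$. At order $g^4$ such a loop carries only two chords. Hence $f_{14|25|36}=0$ at this order, and a channel with two crossings is given by one diagram with two quartic vertices, as in [6].

With propagators $1/x^2$, the order-$g^2$ term of (5) fixes the crossing vertex to be $\frac{g^2}{\pi^2}\int d^4x$. Let $w=x_\parallel+iy$ with $y=|x_\perp|$. The standard box integral is

$$\frac1{\pi^2}\int\frac{d^4x'}{(x-x')^2\prod_{j=4}^6(x'-x_j)^2}=\frac{2D_{456}(w)}{y\,\tau_{45}\tau_{56}\tau_{46}}.$$

Here $D_{ijk}(w)=\mathrm{Im}\,\mathrm{Li}_2(z)+\log|z|\arg(1-z)$, and $z$ is the image of $w$ under the Möbius map that sends the cyclically ordered points $\tau_i,\tau_j,\tau_k$ to $0,1,\infty$. Using $d^4x=4\pi y^2d^2w$ for the second vertex gives

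$$f_{13|25|46}=g^4\frac{\tau_{25}^2\tau_{13}\tau_{46}}{\tau_{12}\tau_{23}\tau_{45}\tau_{56}}\,W(123|456),\tag{11}$$

$$W(123|456)=\frac8\pi\int_{y>0}d^2w\,\frac{\tau_{12}\tau_{23}\tau_{13}\,y}{\prod_{i=1}^3|w-\tau_i|^2}\,D_{456}(w).$$

This collinear double box was first evaluated in [11]. Appendix A gives it as an explicit integral of products of logarithms.

The function $W$ is symmetric under exchange of its two triangles. It is also additive in each, by the five-term relation $D_{123}+D_{134}=D_{124}+D_{234}$.

### 4.3 The Remaining Channels

Choose the frame $(\tau_1,\dots,\tau_6)=(0,a,b,\infty,-c,-e)$, with $0<a<b$ and $0<e<c$. Let $p=1-a/b$, $q=1-e/c$ and $h_{14|23|56}=g^4\mathcal H$. Equation (10) becomes

$$g^4d\mathcal H=f_{13|24|56}\,dp+f_{15|23|46}\,dq+f_{13|25|46}\,d\frac{pq\,c}{a+c}+f_{15|24|36}\,d\frac{pq\,b}{b+e}.\tag{12}$$

By (11) and its cyclic image,

$$f_{13|25|46}=g^4\frac{(a+c)^2}{pq\,ac}W(123|456),\qquad f_{15|24|36}=g^4\frac{(b+e)^2}{pq\,be}W(234|561).$$

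The rescaling $(a,b)\to(sa,sb)$ leaves $p$ and $q$ fixed. Both unknown channels therefore drop out along it:

$$(a\partial_a+b\partial_b)\mathcal H=W(234|561)-W(123|456).\tag{13}$$

As $s\to0$, points 1, 2, 3 fuse. The leading exchanged operator is $\phi^i$, so $G_6$ factorizes into two four-point functions. Subtract the other partitions in (6). The channels $14|23|56$, $13|24|56$, $15|23|46$ and $13|25|46$ then become products of channels of $\kappa_4$, and their contributions to $h_{14|23|56}$ sum to $h(p)h(q)$. The last channel contributes $g^4\frac{b+e}{e}W(234|561)$, which tends to zero because $D_{234}$ does. Thus $\mathcal H\to16L(p)L(q)$.

Define $\omega(t;c,e)=W(0,t,\infty\,|\,\infty,-c,-e)$. By additivity and reflection symmetry, the right side of (13) equals

$$\omega(b;c,e)-\omega(a;c,e)+\omega(e;b,a)-\omega(c;b,a).$$

Since $\omega$ is scale invariant, the integral over $ds/s$ telescopes:

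$$\boxed{\;\mathcal H=16L(p)L(q)+\int_a^b\frac{dt}t\,\omega(t;c,e)+\int_e^c\frac{dt}t\,\omega(t;b,a)\;}\tag{14}$$

The $db$ component of (12) now gives the channels with one crossing:

$$f_{13|24|56}=g^4\frac{b^2}{a}\left[\partial_b\mathcal H-\frac{a+c}{b(b-a)}W(123|456)-\frac{a+e}{e(b-a)}W(234|561)\right].\tag{15}$$

For the other type of non-crossing matching, (10) and the collision property give

$$h_{12|34|56}=\int_{\tau_2}^{\tau_1}d\tau_1'\sum_{\rm rot}\left[f_{13|24|56}\,\partial_{\tau_1'}\frac{\tau_{12}\tau_{34}}{\tau_{13}\tau_{24}}+f_{13|25|46}\,\partial_{\tau_1'}\frac{\tau_{12}\tau_{34}\tau_{56}}{\tau_{13}\tau_{25}\tau_{46}}\right].\tag{16}$$

Point 1 sits at $\tau_1'$ in the integrand. The sum shifts the labels of the $f$'s and of the ratios by 0, 2 and 4, while the derivative always acts on point 1.

Finally,

$$f_P=h_P-\sum_{M\ne P}n_{MP}\frac{\tau_P}{\tau_M}f_M.\tag{17}$$

Equations (11) and (14)–(17), with their cyclic images, fix all fourteen non-zero channels of $\kappa_6$. This completes (9).

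## 5 Operators of Arbitrary Length

### 5.1 Pinching

Pinching $k$ scalars of equal polarization gives $\mathcal O_k=(u\cdot\phi)^k$, with $\langle\mathcal O_k\mathcal O_k\rangle=N_kd_{12}^k$. Cumulants are polynomials in correlators, so they have finite limits $\kappa_{m_1m_2\dots}$, where $m_i$ counts the legs at each distinct point.

Call a block that meets at least three distinct points a *cell*, and draw it as a polygon. Then, to all orders,

$$\langle\mathcal O_{k_1}\cdots\mathcal O_{k_n}\rangle=\sum\ \prod_{\rm cells}\kappa_{m_1m_2\dots}\ \prod_{i<j}N_{l_{ij}}\,d_{ij}^{\,l_{ij}}.\tag{18}$$

The sum runs over sets of cells and integers $l_{ij}\ge0$ that use exactly $k_i$ legs at point $i$. The polygons and the chords with $l_{ij}>0$ may share vertices and edges, but may not cross or overlap.

To derive (18) from (6), note that a block supported at one point vanishes by R-symmetry. In every surviving partition, the legs of a block at a given point are therefore consecutive, and non-crossing fixes the order of the cells there. The blocks supported on a pair $\{i,j\}$ occupy consecutive legs at both points. Their sum is the full two-point function $N_ld_{ij}^l$.

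By (7), NNLO involves at most two cells with four legs, or one cell with six.

### 5.2 The Pinched Cumulants

The cell $\kappa_{21111}$ is the direct limit of $\kappa_6$. Cells on fewer points reduce to classical polylogarithms. On the locus (3) we have $\kappa_6=\sum_Ph_Pd_P$, so their functions are limits of $\mathcal H$.

The limits $a\to0,\ b\to\infty$ and $a\to0,\ c\to\infty$ of (14) give, respectively (Appendix A),

$$h_A=16\zeta_2L(\chi)+28\zeta_4-8\zeta_2\mathrm{Li}_2(x)-8\mathrm{Li}_4(x)+2\log x\,\mathrm{Li}_3(x),\tag{19}$$

$$h_B=40\zeta_4-16\mathrm{Li}_4(-r)+10\log r\,\mathrm{Li}_3(-r)-2\log^2r\,\mathrm{Li}_2(-r),\tag{20}$$

where $x=1-\chi$ and $r=\chi/(1-\chi)$. In the second limit only two of the $h_P$ survive, so

$$\sum_Ph_P=g^4\big[h_B(\chi)+h_B(1-\chi)\big]=108\zeta_4g^4.$$

Pinching further gives the constants in the following table. The cell $\kappa_{3111}$ has a single channel, which is constant by (4).

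| Cumulant | Value |
|---|---|
| $\kappa_{2211}$ | $g^4d_{12}\,\mathcal D[h_A;108\zeta_4]$ |
| $\kappa_{2121}$ | $g^4d_{13}\,\mathcal D[h_B;108\zeta_4]$ |
| $\kappa_{222}$ | $108\zeta_4g^4\,d_{12}d_{23}d_{13}$ |
| $\kappa_{33},\ \kappa_{321},\ \kappa_{3111}$ | $68\zeta_4g^4$ times $d_{12}^3,\ d_{12}^2d_{13},\ d_{12}d_{13}d_{14}$ |
| $\kappa_{22},\ \kappa_{211}$ | $\nu$ times $d_{12}^2,\ d_{12}d_{13}$ |

A cumulant with more than half of its legs at one point vanishes. A two-point function is a sequence of nested blocks, so

$$\sum_lN_lz^l=\frac1{1-z-\nu z^2-68\zeta_4g^4z^3}+O(g^6).$$

As an example, (18) gives

$$\begin{aligned}\langle\mathcal O_2\mathcal O_2\mathcal O_2\mathcal O_2\rangle={}&(1+\nu)^2(d_{12}^2d_{34}^2+d_{14}^2d_{23}^2)+(1+4\nu+2\nu^2)\,d_{12}d_{23}d_{34}d_{14}\\&+(d_{12}d_{34}+d_{14}d_{23})\,\kappa_4+2d_{34}\,\kappa_{2211}+2d_{14}\,\kappa_{1221}+O(g^6).\end{aligned}$$

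### 5.3 Topological Limit

For $d_{ij}=1$ we have $\kappa_4=\nu$ and $\kappa_6=108\zeta_4g^4$. The number of non-crossing partitions of $n$ points into $b$ blocks, $b_j$ of which have size $j$, is $n!/\big((n-b+1)!\prod_jb_j!\big)$. Equation (9) then gives

$$G_{2k}=\frac{(2k)!}{k!\,(k+1)!}\left[1+\frac{k(k-1)}{24(k+2)}\lambda+\frac{k(k-1)(k^2-2k-12)}{1152(k+2)(k+3)}\lambda^2+\dots\right].\tag{21}$$

Localization [12] gives $(2k-1)!!\,I_{k+1}I_1^{k-1}/I_2^k$, with Bessel functions of $\sqrt\lambda$. Its expansion is (21) for every $k$. The constant $108\zeta_4$ came from (14), so this is an independent test.

## 6 Including the Unprotected Scalar

### 6.1 Reduction to Protected Channels

The index line of an inserted $\phi^6$ ends either on another insertion or on the Wilson line. This underlies the U-diagrams of [3], and we now use it to all orders. Related integrated-tilt identities appear in [13,14].

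The tilt operator has norm $2B$, with $B$ the Bremsstrahlung function [15]. In units of the normalized $\phi^i$, the line therefore couples with strength $\beta$, where

$$\beta^2=2B=2g^2(1-4\zeta_2g^2+60\zeta_4g^4+\dots).$$

Let $\hat\phi^6$ be unit-normalized, with dimension $1+\gamma$, and let $X$ be a product of protected scalars. We claim that, as $\epsilon_a\to0$,

$$\Big\langle X\prod_a Z\epsilon_a^\gamma\,\hat\phi^6(\tau_a)\Big\rangle=\sum_S\beta^{|S|}\!\!\int\limits_{|t_a-\tau_a|>\epsilon_a}\prod_{a\in S}\frac{dt_a}{(t_a-\tau_a)^2}\sum_{T\subseteq S}(-1)^{|S\setminus T|}\,G_{S,T}.\tag{22}$$

Here $S$ runs over subsets of the $\phi^6$ insertions, and $Z=1+O(g^2)$ is a constant. The function $G_{S,T}$ is a sum of protected channel functions $F_M$, over the matchings that

- join $\tau_a$ to $t_a$ for $a\in T$;
- pair the $\tau_a$ with $a\notin S$ among themselves, with a factor $\tau_{ab}^{-2}$ per chord;
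- pair the legs of $X$ among themselves, with a factor $d_{ij}$ per chord.

The points of $S\setminus T$ are omitted.

To derive (22), expand the regulated correlator in Kronecker deltas. The $O(6)$ covariance of the bulk gives its right side with no cutoffs and only the terms $T=S$.

Next replace each $\phi^6(\tau)$ by

$$\phi^6(\tau)-\frac\beta5\int_{|t-\tau|<\epsilon}dt\,\phi^i(\tau)\phi^i(t).$$

When the two added scalars share an index line, this removes the region $|t-\tau|<\epsilon$. Otherwise their product is at most logarithmically singular, and the integral vanishes with $\epsilon$.

The replacement is an $SO(5)$ singlet supported on a short interval. By the OPE it equals its expectation value $2\beta/\epsilon$, plus $Z\epsilon^\gamma\hat\phi^6$, plus terms that vanish with $\epsilon$. Subtracting the expectation values produces the sum over $T$.

Finally, a cluster of $m\ge2$ colliding points in the remaining region contains no complete chord. It fuses to operators of dimension $\Delta\ge2$. At cluster size $\delta$ the singularity is $\delta^{\Delta-m}$, which is integrable over the $m-1$ relative positions. The original regulator can therefore be removed, and (22) follows.

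Inserting (9) determines every such correlator through $g^4$ or $g^5$, according to the parity of the number of $\phi^6$. The protected legs can then be pinched as in Section 5.

### 6.2 Two- and Three-Point Functions

Appendix B evaluates (22) in three cases. For three points we use the conformal cutoffs $e^{-\Lambda_a}=\epsilon_a\tau_{bc}/(\tau_{ab}\tau_{ac})$.

For $\langle\hat\phi^6\phi\phi\rangle$, with $\chi=e^{-\Lambda_1}\to0$,

$$ZC\,\chi^\gamma=\beta\left[\frac{2h(\chi)}{\chi}-1-\nu\right].\tag{23}$$

For $\langle\hat\phi^6\hat\phi^6\rangle$, with $\delta=\epsilon_1\epsilon_2/\tau_{12}^2\to0$,

$$Z^2\delta^\gamma=1+2\beta^2\left[(1+\nu)\log\delta-1+\int_\delta^1d\chi\,\frac{2+\chi}{\chi^2}\,h(\chi)\right].\tag{24}$$

Inserting (5) and keeping the terms without logarithms,

$$-\frac{ZC}{\beta}=1+(4\zeta_2-8)g^2+(96-32\zeta_2+24\zeta_3-48\zeta_4)g^4+\dots,$$

$$Z^2=1-4g^2+(48+24\zeta_3)g^4+\dots$$

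The OPE gives $h-\chi h'\to C^2\chi^{1+\gamma}$. With (23), this implies $\gamma Z=-2\beta C$. Hence

$$\gamma=4g^2-16g^4+(128-112\zeta_4)g^6+\dots,$$

$$C^2=2g^2+(8\zeta_2-24)g^4+(320-96\zeta_2+48\zeta_3-152\zeta_4)g^6+\dots$$

Both are known and serve as checks. The first agrees with the quantum spectral curve [16], as quoted in eq. (1.13) of [17]. The second agrees with [5].

For $\langle\hat\phi^6\hat\phi^6\hat\phi^6\rangle$, with $\Sigma=\sum_a\Lambda_a$,

$$Z^3C_{666}\,e^{-\gamma\Sigma}=ZC\sum_ae^{-\gamma\Lambda_a}+\beta^3J,\tag{25}$$

$$J=8+4\Sigma-4g^2\Big[42-18\zeta_2+(20-8\zeta_2)\Sigma+2\sum_a\Lambda_a^2+6\sum_{a<b}\Lambda_a\Lambda_b\Big]+O(g^4).\tag{26}$$

The coefficients of $\Lambda_a$, $\Lambda_a^2$ and $\Lambda_a\Lambda_b$ agree on the two sides of (25) through $g^5$, as conformal symmetry requires. Setting $\Lambda_a=0$ gives

$$\frac{C_{666}}C=\frac{3-16g^2+(208-16\zeta_2)g^4+\dots}{Z^2},$$

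which is (1).

## 7 Summary and Outlook

We have extended the algorithm of [2–4] to NNLO, for half-BPS operators of any length together with any number of $\phi^6$. Two questions remain open.

**Can one reach the next order?** Equations (6), (18) and (22) hold at every order. The missing inputs are $\kappa_4$, $\kappa_6$ and $\kappa_8$ at order $g^6$.

**What about unprotected composite operators?** Their correlators are contained in OPE limits of the functions given here. Isolating individual operators requires resolving their two-loop mixing, which we have not done.

## Appendix A: The Double Box

Let $l_{ij}=\log\tau_{ij}$ and $n_{ij}=\nabla\log|w-\tau_i|\cdot\nabla\log|w-\tau_j|$. We use

$$\partial_{\tau_4}D_{456}=\frac{y}{|w-\tau_4|^2}\log\frac{|w-\tau_6|\,\tau_{45}}{|w-\tau_5|\,\tau_{46}}$$

and the partial-fraction identity

$$\frac{\tau_{12}\tau_{23}\tau_{13}\,y^2}{\prod_{i=1}^4|w-\tau_i|^2}=-\frac12\sum_{{\rm cyc}(123)}\Big(\frac1{\tau_4-\tau_1}-\frac1{\tau_4-\tau_2}\Big)(n_{12}+n_{34}).$$

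The resulting integrand is even in $y$, so we extend it to the whole plane. Up to constants that cancel in the cyclic sum, Green's identity gives

$$\frac1\pi\int_{\mathbb C}n_{ij}=-2l_{ij},\qquad \frac1\pi\int_{\mathbb C}n_{ij}\log|w-\tau_k|=l_{ik}l_{jk}-l_{ij}(l_{ik}+l_{jk}).$$

Therefore

$$\partial_{\tau_4}W(123|456)=-2\sum_{{\rm cyc}(123)}\Big(\frac1{\tau_4-\tau_1}-\frac1{\tau_4-\tau_2}\Big)(E_{12}+E_{34}),$$

$$E_{ij}=l_{i6}l_{j6}-l_{i5}l_{j5}-l_{ij}\log\frac{\tau_{i6}\tau_{j6}\tau_{45}^2}{\tau_{i5}\tau_{j5}\tau_{46}^2}.$$

Together with $W=0$ at $\tau_4=\tau_5$, this fixes $W$.

Now let the triangles share the vertex $\infty$, and write $\ell(x)=\log\frac{x}{c-e}$. Then

$$c\,\partial_c\omega=2\ell(t+c)\ell(t+e)-\frac{2c}{t+c}\ell(c)\ell(e)-\frac{2t}{t+c}\Big[\ell(t)^2-\log\frac te\log\frac t{t+e}\Big],\tag{27}$$

with $\omega=0$ at $c=e$. For $e=0$ and $r=t/c$, this integrates to

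$$\omega_0(r)=-6\mathrm{Li}_3(-r)+6\log r\,\mathrm{Li}_2(-r)+2\log^2r\log(1+r)=\omega_0(1/r).$$

For $a\to0$ and $c\to\infty$, equation (14) becomes $16\zeta_2^2+\int_0^{b/e}\omega_0\,dr/r$, which is (20). In particular, $\int_0^\infty\omega_0\,dr/r=28\zeta_4$.

For $a\to0$ and $b\to\infty$, it becomes $16\zeta_2L(q)+\Omega(x)$, where $x=e/c$ and $\Omega=\int_0^\infty\omega\,dt/t$. Differentiate (27) with respect to $e$ and integrate over $t$, using

$$\int_0^\infty\frac{dt}{1+t}\log\frac{t+x}t=\zeta_2-\mathrm{Li}_2(1-x),\qquad\int_0^\infty dt\Big[\frac{\log t}{1+t}-\frac{\log(1+t)}t\Big]=-2\zeta_2.$$

The result is $(x\partial_x)^2\Omega=-4L(x)-8\zeta_2x/(1-x)$. Its solution with $\Omega(0)=28\zeta_4$ gives (19). This solution also satisfies $\Omega(1)=0$, as it must.

## Appendix B: Line Integrals

### B.1 One and Two Insertions

Put $\tau_1=0$, $\tau_2=\infty$ and $r=|t_1/t_2|$. Consider the channel of $\kappa_4$ with chords $(\tau_1t_1)$ and $(\tau_2t_2)$, and let $f=h-\chi h'$.

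For opposite signs of $t_1$ and $t_2$, this channel equals $f(\frac r{1+r})$. For equal signs it equals $f(r)$ if $r<1$ and $h'(1/r)$ if $r>1$. Sum over the relative sign and integrate with $dr/r^2$ from $r$ to $\infty$. Since $f/\chi^2=-(h/\chi)'$, the result is

$$\Xi(r)=\frac{1+r}{r}\,h\Big(\frac r{1+r}\Big)-\nu+\begin{cases}h(r)/r,&r<1,\\ h(1/r),&r>1.\end{cases}$$

The subtracted free part is $-1$ when the chords cross and zero otherwise. Integrating only over $t_1$ thus gives $\Xi(\chi)-1$, which is (23).

Integrating over both ends gives $2\log\delta-2+\mathcal K$, where crossing symmetry of $h$ yields

$$\mathcal K=2\int_\delta^\infty\frac{dr}r\,\Xi(r)=2\nu\log\delta+2\int_\delta^1d\chi\,\frac{2+\chi}{\chi^2}\,h.$$

This is (24).

### B.2 Three Insertions

The terms with $|S|=1$ follow from (23). For $|S|=3$, parametrize $t_a$ by the coordinate $y_a$ in which $\tau_a=\infty$ and the other two insertions sit at 0 and 1. Then

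$$J=\int_{|y_a|<e^{\Lambda_a}}d^3y\,\big(F_{123}-F_{12}-F_{13}-F_{23}+2\big),$$

where the subscripts list the chords present.

**Order $g^0$.** Let $X_{ab}$ be 1 if chords $a$ and $b$ cross and 0 otherwise. The integrand is $X_{12}X_{13}+X_{12}X_{23}+X_{13}X_{23}-X_{12}X_{13}X_{23}$. The first term gives

$$\int\frac{dy}{\max(|y|,e^{-\Lambda_2})\max(|y-1|,e^{-\Lambda_3})}=2\Lambda_2+2\Lambda_3+4.$$

Three chords cross pairwise in four regions. In one, each $t_a$ lies on the arc opposite $\tau_a$, and the volume is 1. In the other three, all $t_a$ lie on one arc, and each volume is $\int_0^1dy\,\frac y{1-y}\frac{1-y}y=1$. The total is $8+4\Sigma$.

**Order $g^2$.** By (9), chords 1 and 2 form a four-point block only if $t_3$ lies in the same gap of that block as $\tau_3$. After subtracting $F_{12}$, the $y_3$ integral gives minus the length outside this gap. Write the resulting contribution to $J$ as $-\mathcal K_3$.

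Use the frame of Section B.1, with $\tau_3=-1$. The length is 1 when $t_1,t_2>0$. An endpoint at $-s$ adds

$$\eta(s)=\eta(1/s)=\frac s{1-s}\qquad(s<1),$$

capped at $e^{\Lambda_3}$. If two negative endpoints lie on the same side of $-1$, the smaller addition must be removed.

We have $\int\eta\,ds/s=2(\Lambda_3+1)$ and $\int\eta\log s\,ds/s=0$. At this order $\Xi(r)$ is linear in $\log r$ for small $r$. Hence

$$\mathcal K_3=\mathcal K+2(\Lambda_3+1)\big[\Xi(e^{-\Lambda_1})+\Xi(e^{-\Lambda_2})\big]+2\int_0^1dr\,\log(1-r)\Big[\frac{f(r)}{r^2}+h'(r)\Big].$$

The last term is the removed overlap. Integrating by parts, it equals $-2\int_0^1h\,dr/r$.

Now insert $h=4g^2L$ and write $l=\log\delta=-\Lambda_1-\Lambda_2$. With $\int_\delta^1L\,d\chi/\chi^2=\frac32-\frac12\zeta_2-l+\frac14l^2$, we obtain

$$\mathcal K_3=4g^2\big[6-2\zeta_2+(2\zeta_2-4)\,l+l^2+2(\Lambda_3+1)(4-2\zeta_2-l)\big].$$

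Summing over the three choices of spectator chord gives (26).

## References

1. N. Kiryu and S. Komatsu, arXiv:1812.04593.
2. J. Barrat, P. Liendo, G. Peveri and J. Plefka, arXiv:2112.10780.
3. J. Barrat, P. Liendo and G. Peveri, arXiv:2210.14916.
4. G. Peveri, *Correlators on the Wilson Line Defect CFT*, arXiv:2310.17358.
5. A. Cavaglià, N. Gromov, J. Julius and M. Preti, arXiv:2203.09556.
6. D. Artico, J. Barrat and G. Peveri, arXiv:2410.08271. See also D. Artico, arXiv:2602.09226.
7. G. Bliard, arXiv:2405.15846.
8. P. Liendo, C. Meneghelli and V. Mitev, arXiv:1806.01862.
9. E. Brézin, C. Itzykson, G. Parisi and J.-B. Zuber, Commun. Math. Phys. 59 (1978) 35; P. Cvitanović, Phys. Lett. B 99 (1981) 49.
10. A. Nica and R. Speicher, *Lectures on the Combinatorics of Free Probability*, Cambridge University Press (2006).
11. R. Rodrigues, arXiv:2402.08463.
12. S. Giombi and S. Komatsu, arXiv:1802.05201.
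13. N. Drukker, Z. Kong and G. Sakkas, arXiv:2203.17157.
14. A. Cavaglià, N. Gromov, J. Julius and M. Preti, arXiv:2211.03203.
15. D. Correa, J. Henn, J. Maldacena and A. Sever, arXiv:1202.4455.
16. D. Grabner, N. Gromov and J. Julius, arXiv:2001.11039.
17. M. Beccaria, S. Giombi and A. A. Tseytlin, arXiv:2110.04212.
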